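# Every Flag Simple 3-Polytope Has $u$-Equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every flag simple polytope of dimension three admits $u$-equations whose solution set has a three-dimensional component. An affine open subset of this component is smooth and is stratified like the polytope. This includes polytopes, such as the dodecahedron, which support no smooth projective toric variety. The exponents come from guillotine subdivisions of the boundary of a cube. The analogous statement fails in every dimension above three. In all dimensions, we bound the exponents of a binary geometry in terms of the number of variables. As a consequence, it is decidable whether a flag complex has a binary geometry, and whether a smooth projective toric variety has a binary positive chart.

## 1 Introduction

Label the edges of a pentagon by $\mathbb Z/5$ and consider the equations
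$$u_i+u_{i+2}u_{i+3}=1,\qquad i\in\mathbb Z/5. \tag{1}$$
These are five equations in five unknowns, yet they define a surface. Setting $u_i=0$ forces $u_j=1$ for the two edges $j$ which are disjoint from $i$, and the curves $u_i=0$ intersect like the edges of the pentagon. This paper asks which polytopes admit such a system.

Let $P$ be a simple $d$-polytope with facets $F_1,\dots,F_n$. Its *nerve* $\Delta$ is the simplicial complex of subsets $\sigma\subseteq[n]$ with $\bigcap_{i\in\sigma}F_i\ne\emptyset$. We assume that $P$ is *flag*, meaning that pairwise intersecting facets have a common point. For any flag complex $\Delta$ on $[n]$, write $i\sim j$ if $\{i,j\}\in\Delta$. In particular, $i\sim i$. An *exponent matrix* is a matrix $A\in\mathbb N^{n\times n}$ with $a_{ij}=0$ if and only if $i\sim j$. Its *$u$-equations* are
$$R_i:=u_i+M_i-1=0,\qquad M_i=\prod_{j=1}^n u_j^{a_{ij}},\qquad i=1,\dots,n. \tag{2}$$
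They define a scheme $V(A)\subset\mathbb C^n$. For $\sigma\subseteq[n]$, a subscript $\sigma$ denotes intersection with the subspace $\{u_i=0,\ i\in\sigma\}$.

The strata $V(A)_\sigma$ can only mirror the faces of $P$ if the square system (2) has a $d$-dimensional family of solutions. This coincidence is known for special families of polytopes. Our main result says that in dimension three it can always be arranged.

**Theorem 1.1.** *Let $P$ be a flag simple polytope of dimension $d=3$, with nerve $\Delta$. There exist a symmetric exponent matrix $A$ and a polynomial $g$ such that $U=V(A)\setminus\{g=0\}$ has the following properties.*

1. *The scheme $U$ is smooth and irreducible of dimension $d$.*
2. *$U_\sigma$ is nonempty if and only if $\sigma\in\Delta$. In that case it is smooth and irreducible of codimension $|\sigma|$, and its nonnegative real points are Zariski dense in it.*
3. *$U$ contains $V(A)_\sigma$ whenever $|\sigma|\ge d-1$. These strata are one point for each vertex of $P$ and one line for each edge.*

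In the definition of Lam [13, Definition 2.1], $V(A)$ is a *binary geometry* if it has dimension $\dim\Delta+1$ and each $V(A)_\sigma$, $\sigma\in\Delta$, is irreducible of codimension $|\sigma|$. Theorem 1.1 establishes these axioms on an affine open set containing all vertices and edges. This is weaker than Lam's condition: the equations may have further solutions, as in Example 4.1. We also make no claim about the global topology of the nonnegative part.

The properties in Theorem 1.1 come down to a local condition. For a maximal face $\sigma\in\Delta$, let $p_\sigma$ be the solution of (2) with $u_i=0$ for $i\in\sigma$ and $u_i=1$ otherwise.

**Definition 1.2.** The matrix $A$ is *consistent at $\sigma$* if $V(A)$ has dimension $|\sigma|$ at $p_\sigma$. It is *consistent* if this holds for all maximal faces.

The matrix of a binary geometry is consistent. For a flag simple polytope of any dimension, consistency is equivalent to the existence of $g$ with properties 1–3, see Proposition 2.3.

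**Example 1.3.** Let $y_1,y_2,y_3$ label the facets of the dodecahedron around one vertex. For $\{i,j,k\}=\{1,2,3\}$, let $x_i$ label the other facet adjacent to $y_j$ and $y_k$. Primes denote antipodal facets. The six equations
$$x_i+y_i\,x_jx_k\,x_i'\,y_j'y_k'=1,\qquad y_i+x_i\,x_j'x_k'\,(y_i')^2\,y_j'y_k'=1, \tag{3}$$
together with the six obtained by exchanging primed and unprimed variables, form a consistent system. No positive chart in the sense of [8] has this combinatorics. Indeed, by a theorem of Delaunay [9], the polytope of a smooth projective toric threefold has a triangular or quadrilateral facet.

The dimension in Theorem 1.1 cannot be increased.

**Theorem 1.4.** *For every $d\ge4$ there is a flag simple $d$-polytope with no consistent exponent matrix, symmetric or not.*

Lam asks which flag complexes have binary geometries [13, Problem 2.2]. Calvo Cortes and Telen ask how to find a binary presentation of their positive charts, or to decide whether one exists [8, Section 4]. For a given complex or fan, the obstacle to an algorithm is that the exponents range over an infinite set. Our third result removes this obstacle. It applies to binary geometries in Lam's strict sense.

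**Theorem 1.5.** *Let $V(A)\subset\mathbb C^n$ be a binary geometry of dimension $d\geq 1$, and let $k=n-d$. Then $a_{ij}\le(k^2+k)^k$ for all $i,j$. There are algorithms which list all binary geometries of a given flag complex, and all positive charts of a given smooth projective toric variety which are binary geometries.*

**Related work.** The $u$-equations of the associahedron go back to Koba and Nielsen, and they define Brown's partial compactification of $M_{0,n}$ [7]. Binary geometries were introduced in [3]. Examples come from cluster algebras of finite type [2], generalized permutohedra [12, 6, 5] and cubic surfaces [10]. The paper [1] constructs solutions of $u$-equations for algebras of finite representation type. These examples are open subsets of toric varieties, and [8] gives a toric framework for them. We start from the combinatorial polytope and use no fan or parametrization.

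Three of our ingredients have precedents. Lemma 3.3 is a version of a theorem of Yeap and Sarrafzadeh on floorplans [14]. We include a proof because we need to control the first cut. The case of Lemma 3.5 in which one piece is the pentagon is the linking move for symmetric quivers from [11]. Theorem 1.5 is in the spirit of the finiteness theorems for anomalous subvarieties of tori [4], although our proof does not use them.

**Outline.** Section 2 studies $V(A)$ near its vertices and edges. Section 3 contains our main construction and the proof of Theorem 1.1. Section 4 works out examples and proves Theorem 1.4. Section 5 proves Theorem 1.5.

## 2 Preliminaries on $u$-equations

This section reduces Theorem 1.1 to a dimension count at a single point. For background on polytopes we refer to [15]. Throughout, $A$ is an exponent matrix of a flag complex $\Delta$.

If $\sigma\notin\Delta$, then $\sigma$ contains a pair $i\not\sim j$. The equation $R_i=0$ has no solution with $u_i=u_j=0$, so $V(A)_\sigma=\emptyset$.

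If $\sigma\in\Delta$, set $u_s=0$ for $s\in\sigma$ in (2). For each $j$ which is incompatible with an element of $\sigma$, the equation $R_j=0$ becomes $u_j=1$. The equations $R_s=0$ with $s\in\sigma$ then hold automatically. What remains are the $u$-equations of the link of $\sigma$. Thus
$$V(A)_\sigma\simeq V(A^\sigma), \tag{4}$$
where $A^\sigma$ is the principal submatrix indexed by the vertices of the link.

**Lemma 2.1.** *Let $\sigma$ be a maximal face. Near $p_\sigma$, the equations $R_j=0$ with $j\notin\sigma$ define a complex manifold with coordinates $(u_s)_{s\in\sigma}$. Hence $V(A)$ has dimension at most $|\sigma|$ at $p_\sigma$. If equality holds, then $V(A)$ coincides with this manifold near $p_\sigma$.*

*Proof.* Since $\sigma$ is maximal and $\Delta$ is flag, each $M_j$ with $j\notin\sigma$ is divisible by some $u_s$ with $s\in\sigma$. So $(\partial R_j/\partial u_l)_{j,l\notin\sigma}$ is the identity matrix at $p_\sigma$, and the implicit function theorem applies. Equality of dimensions means that the remaining $R_s$ vanish identically on the manifold. ∎

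By (4) and Lemma 2.1, if $A$ is consistent, then so is every $A^\sigma$.

**Lemma 2.2.** *Suppose that the link of $\tau\in\Delta$ consists of two vertices $i\not\sim j$, and that $A$ is consistent at $\tau\cup\{i\}$. Then $a_{ij}=a_{ji}=1$, and $V(A)_\tau$ is the line $u_i+u_j=1$.*

*Proof.* Near $p_{\tau\cup\{i\}}$, the stratum $V(A)_\tau$ is a curve with coordinate $z=u_i$. By (4) we have $u_j=1-z^{a_{ji}}$ and $1-z=(1-z^{a_{ji}})^{a_{ij}}$ for all small $z$. Now compare degrees. ∎

**Proposition 2.3.** *Let $\Delta$ be the nerve of a flag simple $d$-polytope $P$. If $A$ is consistent at one maximal face, then it is consistent, and there is a polynomial $g$ for which properties 1–3 of Theorem 1.1 hold.*

*Proof.* Suppose that $A$ is consistent at $\sigma=\tau\cup\{i\}$. The face $\tau$ corresponds to an edge of $P$, whose other vertex is $\tau\cup\{j\}$. By Lemma 2.2, $L=V(A)_\tau$ is a line.

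Let $Y$ be the scheme defined by $R_l=0$ for $l\notin\sigma$. If $l\notin\sigma\cup\{j\}$, then $M_l$ is divisible by some $u_s$ with $s\in\tau$. Hence, along $L$, the matrix $(\partial R_l/\partial u_m)_{l,m\notin\sigma}$ has unit diagonal and differs from the identity only in row $j$. So $Y$ is smooth along $L$, with local coordinates $(u_s)_{s\in\sigma}$. Since $L$ is connected, only one irreducible component of $Y$ meets it. The polynomials $R_s$, $s\in\sigma$, vanish on this component near $p_\sigma$, and therefore on all of it. Thus $V(A)=Y$ near $L$. In particular, $A$ is consistent at $\tau\cup\{j\}$. The graph of $P$ is connected, so $A$ is consistent.

Let $\Gamma$ be the union of the lines of all edges. For each $\sigma\in\Delta$, we have shown that $V(A)_\sigma$ is smooth of dimension $d-|\sigma|$ along $\Gamma_\sigma$. The set $\Gamma_\sigma$ is connected, because the graph of every face of $P$ is connected. So exactly one component of $V(A)_\sigma$ meets $\Gamma$.

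Let $Z$ be the union, over $\sigma\in\Delta$, of the other components and the singular locus of $V(A)_\sigma$. This is a closed set disjoint from $\Gamma$. By the Nullstellensatz, there is a polynomial $g$ with $g=0$ on $Z$ and $g=1$ on $\Gamma$. This gives all assertions except density. For density, note that small nonnegative values of the local coordinates in Lemma 2.1 give nonnegative real points of $U$. ∎

## 3 Constructing $u$-equations

We begin with a construction that works in every dimension. A *guillotine subdivision* of the boundary of $[0,1]^d$ is obtained from the $2d$ facets of the cube by finitely many cuts. A *cut in direction $\ell$* replaces one of the current boxes $B$ by
$$B_-=B\cap\{x_\ell\le c\}\quad\text{and}\quad B_+=B\cap\{x_\ell\ge c\},$$
where $c$ is an interior point of the interval $x_\ell(B)$. We require that no hyperplane $x_\ell=c$ is used twice.

The boxes which occur in this process form a binary forest with $2d$ roots. We write $C\succeq B$ if $C$ equals $B$ or is an ancestor of $B$. The leaves $B_1,\dots,B_n$ are called *cells*. Their nerve $\Delta$ is flag, since pairwise intersecting boxes have a common point.

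We label every box $B$ by a half-space $H(B)$. The boxes $B_-$ and $B_+$ above get the labels $\{x_\ell\le c\}$ and $\{x_\ell\ge c\}$. The facets $x_\ell=0$ and $x_\ell=1$ get the labels $\{x_\ell\le0\}$ and $\{x_\ell\ge1\}$. Thus $B=[0,1]^d\cap\bigcap_{C\succeq B}H(C)$. We define
$$a_{ij}=\#\{(B,C)\ :\ B\succeq B_i,\ C\succeq B_j,\ H(B)\cap H(C)=\emptyset\}. \tag{5}$$

This is a symmetric exponent matrix for $\Delta$. Indeed, $a_{ij}=0$ if $B_i$ meets $B_j$. If they are disjoint, then, up to exchanging $i$ and $j$, there is a direction $\ell$ with $c=\max x_\ell(B_i)<\min x_\ell(B_j)=c'$. Since $c<1$ and $c'>0$, the half-spaces $\{x_\ell\le c\}$ and $\{x_\ell\ge c'\}$ are labels which contribute to (5).

The values of the cuts in direction $\ell$ divide $(0,1)$ into open intervals, called the *gaps in direction $\ell$*. There are $n-2d$ cuts, and hence $n-d$ gaps in total. For a box $B$, let $w_B=\prod_{i\,:\,B\succeq B_i}u_i$. For a gap $I$ in direction $\ell$, we define two monomials:
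$$G_I^-=\prod_{\substack{H(B)=\{x_\ell\le c\}\\ c\le\inf I}}w_B,\qquad\quad G_I^+=\prod_{\substack{H(B)=\{x_\ell\ge c\}\\ c\ge\sup I}}w_B .$$
The next theorem explains why the square system (2) has excess dimension: it follows from only $n-d$ equations.

**Theorem 3.1.** *For any guillotine subdivision, the ideal generated by the $n-d$ polynomials $G_I^-+G_I^+-1$ contains all $n$ $u$-equations of the matrix (5). Every maximal face of $\Delta$ has $d$ elements, and the matrix (5) is consistent.*

*Proof.* Let $\mathcal I$ be this ideal. For a box $B$, set
$$m_B=\prod_{B'\succeq B}\ \prod_{C\,:\,H(C)\cap H(B')=\emptyset}w_C .$$
For a cell we have $w_{B_i}=u_i$ and $m_{B_i}=M_i$. We show that $w_B+m_B-1\in\mathcal I$ for all boxes, by descending the forest.

If $B$ is the facet $x_\ell=0$ and $I$ is the first gap in direction $\ell$, then $w_B=G_I^-$ and $m_B=G_I^+$. The facet $x_\ell=1$ is treated in the same way, using the last gap.

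Now let $B$ be cut at $x_\ell=c$, and write $w_\pm=w_{B_\pm}$. Let $I$ and $I'$ be the gaps just below and just above $c$. Put $\alpha=G_I^-$ and $\beta=G_{I'}^+$. Since the hyperplane $x_\ell=c$ is used only once, we have
$$G_I^+=\beta w_+,\quad G_{I'}^-=\alpha w_-,\quad w_B=w_-w_+,\quad m_{B_-}=\beta m_B,\quad m_{B_+}=\alpha m_B .$$
The claim for $B_-$ follows from the identity
$$w_-+\beta m_B-1=\beta\,(w_-w_++m_B-1)+(\alpha w_-+\beta-1)-w_-\,(\alpha+\beta w_+-1).$$
The claim for $B_+$ is symmetric. This proves the first statement.

Call a direction $\ell$ *active* at a point $z$ on the boundary of the cube if $z_\ell\in\{0,1\}$, or if some box containing $z$ is cut at $x_\ell=z_\ell$. The boxes containing $z$ form a subforest. Each active direction accounts for exactly one of its roots or branch points, and all roots and branch points arise in this way. So the number of cells containing $z$ equals the number of active directions.

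Let $\sigma$ be a maximal face and take $z\in\bigcap_{i\in\sigma}B_i$. By maximality, $\sigma$ consists of all cells containing $z$. Suppose that $\ell$ is not active at $z$. Increase $z_\ell$ as far as possible within $\bigcap_{i\in\sigma}B_i$. At the resulting point, $\ell$ is active and all previously active directions remain so. This contradicts maximality. Hence all directions are active, and $|\sigma|=d$.

We have $w_B(p_\sigma)=0$ if $z\in B$, and $w_B(p_\sigma)=1$ otherwise. Let $I$ be a gap in direction $\ell$. Since $\ell$ is active, $z_\ell\notin I$, and by symmetry we may assume $z_\ell\le\inf I$. Some box containing $z$ has the label $\{x_\ell\le z_\ell\}$, so $G_I^-(p_\sigma)=0$. No box appearing in $G_I^+$ contains $z$, so $G_I^+(p_\sigma)=1$. Thus $p_\sigma$ is a zero of $\mathcal I$.

By Krull's height theorem, the zero set of $\mathcal I$ has dimension at least $d$ at $p_\sigma$. It is contained in $V(A)$, so Lemma 2.1 gives consistency. ∎

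**Example 3.2.** Let $d=2$ and cut the bottom edge of the square once. Let $B_1$ be the top edge, $B_2$ the left edge, $B_3,B_4$ the two halves of the bottom edge, and $B_5$ the right edge. The three gaps give
$$u_3u_4+u_1=1,\qquad u_2+u_4u_5=1,\qquad u_2u_3+u_5=1.$$
These imply the other two equations in (1).

We now specialize to $d=3$. By Steinitz's theorem, the nerves of flag simple 3-polytopes are exactly the flag triangulations of the 2-sphere. These are the triangulations, other than the tetrahedron, in which every 3-cycle bounds a triangle.

A *frame* is a flag triangulation of a disc whose boundary is an induced 4-cycle $\mathsf N,\mathsf E,\mathsf S,\mathsf W$. Its other vertices are called *inner*. A *layout* of a frame is a subdivision of a rectangle by successive horizontal and vertical cuts, with no line used twice, together with a labeling. The cells are labeled by the inner vertices, and the top, right, bottom and left sides by $\mathsf N,\mathsf E,\mathsf S,\mathsf W$. Two vertices must be adjacent if and only if the corresponding sets meet.

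**Lemma 3.3.** *Let $K$ be a frame in which no induced 4-cycle consists of inner vertices only. Then $K$ has a layout. If no inner vertex is adjacent to both $\mathsf N$ and $\mathsf S$, then $K$ has a layout whose first cut is horizontal.*

*Proof.* We use induction on the number of inner vertices. Suppose that some inner vertex is adjacent to $\mathsf N$ and $\mathsf S$, and some inner vertex is adjacent to $\mathsf W$ and $\mathsf E$. By planarity these vertices coincide, and by flagness there is no other inner vertex. The uncut rectangle is then a layout. Otherwise, after a rotation, we may assume that no inner vertex is adjacent to both $\mathsf N$ and $\mathsf S$.

A *crossing* is an induced path from $\mathsf W$ to $\mathsf E$ whose interior vertices are inner. The links of $\mathsf N$ and $\mathsf S$ are crossings with disjoint interiors. Among all pairs of crossings with disjoint interiors, choose $\pi_1,\pi_2$ so that the disc $D$ between them has as few triangles as possible. Let $\pi_1$ be the one on the side of $\mathsf N$. Since neither path has a chord, $D$ is an induced subcomplex of $K$.

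We claim that every interior vertex $b$ of $\pi_2$ has a neighbor in the interior of $\pi_1$. If not, we can bypass $b$ along its link in $D$. So $D$ contains a path from $\mathsf W$ to $\mathsf E$ which avoids $b$ and the interior of $\pi_1$. A shortest such path is a crossing, and together with $\pi_1$ it encloses a smaller disc. This proves the claim. The same holds with $\pi_1$ and $\pi_2$ exchanged.

Call an edge joining the interiors of $\pi_1$ and $\pi_2$ a *rung*. The rungs are linearly ordered from $\mathsf W$ to $\mathsf E$, and every interior vertex of either path lies on one. Hence they cut $D$ into regions bounded by 3-cycles and 4-cycles. Such a 4-cycle lies between two consecutive rungs and consists of inner vertices. It is induced, since a chord would be another rung. Our hypothesis excludes this, so all regions are triangles of $K$. Thus $D$ has no vertices off $\pi_1\cup\pi_2$, and each rung is obtained from the previous one by one step along exactly one of the paths.

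Let $K_1$ be the part of $K$ between $\mathsf N$ and $\pi_1$, with a new vertex $\mathsf S$ coned over $\pi_1$. Define $K_2$ in the same way from the part between $\pi_2$ and $\mathsf S$. These are frames, because the paths are induced. They satisfy the hypothesis of the lemma, and their inner vertices partition those of $K$ into two nonempty sets. By induction, both have layouts.

Place the layout of $K_1$ on top of that of $K_2$. Along the common side, the upper cells appear in the order of $\pi_1$ and the lower cells in the order of $\pi_2$. Apply an increasing homeomorphism to the horizontal coordinate of the lower layout. Choose it so that the two layouts share no vertical cutting line, and so that their breakpoints on the common side appear in the order of the steps between consecutive rungs. Then an upper cell meets a lower cell exactly when they form a rung. This is a layout of $K$ whose first cut is horizontal. ∎

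**Proposition 3.4.** *A flag 2-sphere $\Delta$ with no induced 4-cycle is the nerve of a guillotine subdivision of the boundary of $[0,1]^3$.*

*Proof.* Choose an edge $\mathsf{NS}$, and let $\mathsf{NSW}$ and $\mathsf{NSE}$ be the triangles containing it. Deleting this edge and these triangles leaves a frame. By flagness, no inner vertex is adjacent to both $\mathsf N$ and $\mathsf S$. Lemma 3.3 gives a layout whose first cut is horizontal.

Fold the rectangle along that cut. Identify its upper part with the facet $x_3=1$ and its lower part with the facet $x_2=0$, using $x_1$ as the horizontal coordinate. Leave the facets $x_1=0$, $x_1=1$, $x_2=1$, $x_3=0$ uncut, and label them by $\mathsf W,\mathsf E,\mathsf N,\mathsf S$. They meet the folded rectangle in the corresponding sides, and the facets $\mathsf N$ and $\mathsf S$ meet each other. The nerve of this subdivision has the same graph as $\Delta$. Both complexes are flag, so they are equal. ∎

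To deal with induced 4-cycles, we glue systems of equations. Let $A$ and $A'$ be symmetric exponent matrices of flag complexes $\Delta_1$ and $\Delta_2$. Choose ordered faces $(s_1,\dots,s_r)$ of $\Delta_1$ and $(t_1,\dots,t_r)$ of $\Delta_2$. The *glued matrix* $C$ is the symmetric matrix indexed by the remaining vertices of both complexes. It agrees with $A$ on those of $\Delta_1$ and with $A'$ on those of $\Delta_2$. Its mixed entries are
$$c_{ij}=\sum_{h=1}^r a_{i s_h}\,a'_{j t_h},\qquad i\in\Delta_1,\ j\in\Delta_2. \tag{6}$$

**Lemma 3.5.** *Let $A$ and $A'$ be consistent at $\sigma$ and $\sigma'$. Suppose that, for each $h$, exactly one of $s_h\in\sigma$ and $t_h\in\sigma'$ holds. Let $p$ be the point obtained from $(p_\sigma,p_{\sigma'})$ by deleting the $2r$ coordinates $s_h,t_h$. Then $V(C)$ has dimension at least $|\sigma|+|\sigma'|-r$ at $p$.*

*Proof.* Let $Y\subset V(A)\times V(A')$ be cut out by the $r$ equations $u_{s_h}+u'_{t_h}=1$. It contains $(p_\sigma,p_{\sigma'})$, and has dimension at least $|\sigma|+|\sigma'|-r$ there. On $Y$ we have
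$$u_{s_h}=M'_{t_h},\qquad u'_{t_h}=M_{s_h}.$$
The right-hand sides involve no deleted variables, because the $s_h$ and the $t_h$ form faces. Hence deleting these coordinates is a closed embedding of $Y$. Substituting the right-hand sides into the other $u$-equations of $A$ and $A'$ gives the $u$-equations of $C$. So the image of $Y$ lies in $V(C)$. ∎

*Proof of Theorem 1.1.* By Proposition 2.3, it suffices to show that every flag 2-sphere $\Delta$ has a symmetric exponent matrix which is consistent at one triangle. We use induction on the number of vertices.

The octahedron is the nerve of the uncut cube, so Theorem 3.1 applies to it. If $\Delta$ has no induced 4-cycle, we use Proposition 3.4 and Theorem 3.1. Suppose then that $\Delta$ is not the octahedron and has an induced 4-cycle $\mathsf N,\mathsf E,\mathsf S,\mathsf W$.

*Case 1: there are at least two vertices on each side of the cycle.* Cut $\Delta$ along the cycle into two frames, and cone off their boundaries with new vertices $v_1$ and $v_2$. This gives flag spheres $\Delta_1,\Delta_2$ with fewer vertices. Let $A,A'$ be consistent symmetric matrices for them. Glue these along $(v_1,\mathsf N,\mathsf E)$ and $(v_2,\mathsf S,\mathsf W)$.

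From $\Delta_1$ there remain $\mathsf S,\mathsf W$ and the inner vertices. From $\Delta_2$ there remain $\mathsf N,\mathsf E$ and the inner vertices. Together these are the vertices of $\Delta$. Within each of the two groups, the zero pattern of $C$ is that of $\Delta$. The mixed entries are
$$c_{ij}=a_{iv_1}a'_{jv_2}+a_{i\mathsf N}\,a'_{j\mathsf S}+a_{i\mathsf E}\,a'_{j\mathsf W}.$$
If $i$ and $j$ are both inner, then $i\not\sim j$ in $\Delta$ and the first term is positive. In the other cases we get
$$c_{i\mathsf N}=a_{i\mathsf N}\,a'_{\mathsf{NS}},\quad c_{i\mathsf E}=a_{i\mathsf E}\,a'_{\mathsf{EW}},\quad c_{\mathsf Sj}=a_{\mathsf{SN}}\,a'_{j\mathsf S},\quad c_{\mathsf Wj}=a_{\mathsf{WE}}\,a'_{j\mathsf W}.$$
Each of these vanishes exactly when its indices are adjacent in $\Delta$. So $C$ is an exponent matrix for $\Delta$.

Let $\sigma$ be the triangle of $\Delta_1$ which contains the edge $\mathsf{SW}$ but not $v_1$. Its third vertex is inner. Let $\sigma'=\{v_2,\mathsf S,\mathsf W\}$. By Lemma 3.5, $V(C)$ has dimension at least $3+3-3$ at $p_\sigma$. So $C$ is consistent at $\sigma$.

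*Case 2: there is a single vertex $v$ on one side of the cycle.* Suppose that $\mathsf N,\mathsf S$ have a common neighbor on the other side, and so do $\mathsf W,\mathsf E$. By planarity and flagness, $\Delta$ is then the octahedron, which we excluded. So we may assume that the only common neighbors of $\mathsf N$ and $\mathsf S$ are $v,\mathsf W,\mathsf E$. Deleting $v$ and inserting the edge $\mathsf{NS}$ gives a flag sphere $\Delta_1$ with fewer vertices. Let $A$ be a consistent symmetric matrix for it.

Glue $A$ to the pentagon (1), which is consistent by Example 3.2, along $(\mathsf N,\mathsf S)$ and $(1,2)$. Formula (6) gives
$$c_{i3}=a_{i\mathsf N},\qquad c_{i4}=a_{i\mathsf N}+a_{i\mathsf S},\qquad c_{i5}=a_{i\mathsf S}. \tag{7}$$
Among $3,4,5$, only $3$ and $5$ are incompatible. Renaming $3,4,5$ as $\mathsf N,v,\mathsf S$, we see that $C$ is an exponent matrix for $\Delta$. Apply Lemma 3.5 with $\sigma=\{\mathsf N,\mathsf S,\mathsf W\}$ and $\sigma'=\{3,4\}$. It shows that $V(C)$ has dimension at least $3+2-2$ at the point of the triangle $\{\mathsf W,\mathsf N,v\}$. So $C$ is consistent there. ∎

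The proof is an algorithm. One first decomposes $\Delta$ along induced 4-cycles. For each remaining piece one finds a layout and reads off the exponents from (5). These matrices are then assembled using (6).

## 4 Examples

This section derives the equations of the dodecahedron and describes the obstruction behind Theorem 1.4.

**Example 4.1.** The $u$-equations of the three-dimensional associahedron define a binary geometry [7, 13]. They can be written as
$$z_i+x_iy_jy_k=1,\qquad x_i+z_iy_ix_jx_k=1,\qquad y_i+z_jz_kx_i=1,$$
where $\{i,j,k\}=\{1,2,3\}$. Here the $x_i$ are the long diagonals of a hexagon, and the $y_i$ and $z_i$ form its two inscribed triangles.

Glue two copies along $(z_1,z_2,z_3)$ and $(z_1',z_2',z_3')$. This substitutes $z_i=x_i'y_j'y_k'$ and $z_i'=x_iy_jy_k$, and yields the system (3). It is consistent by Lemma 3.5, with $\sigma=\{y_1,y_2,y_3\}$ and $\sigma'=\{z_1',z_2',z_3'\}$, and by Proposition 2.3. The threefold $U$ satisfies the additional equation
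$$x_1y_2y_3+x_1'y_2'y_3'=1. \tag{8}$$

Setting all $x_i,x_i'$ equal to $x$ and all $y_i,y_i'$ equal to $y$ reduces (3) to $x+x^3y^3=y+x^3y^4=1$. The solution $x=3-\sqrt5$, $y=(1+\sqrt5)/4$ satisfies (8). The solution $x=1+\sqrt{-1}$, $y=x/2$ does not. So for this matrix $V(A)$ is larger than the closure of $U$.

**Example 4.2.** The system $u_i+u_{i+2}u_{i+3}u_{i+4}=1$, $i\in\mathbb Z/6$, of the hexagon is not consistent. To see this, solve the equations $R_3=\dots=R_6=0$ near $p_{\{1,2\}}$ as in Lemma 2.1. Modulo $u_1$ we have $u_3=u_4=u_5=1$ and $u_6=1-u_2$. Modulo $u_1^2$ this gives
$$u_3=1-u_1(1-u_2),\qquad u_4=1-u_1u_2(1-u_2),\qquad u_5=1-u_1u_2.$$
Hence $R_1\equiv-u_1u_2(1-u_2)$, which is not zero. Every consistent matrix of the hexagon therefore has an entry larger than one.

In dimension four, the rest of the polytope can force all nonzero exponents of a hexagonal face to equal one.

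*Proof of Theorem 1.4.* Let $\Lambda$ be the boundary complex of the cyclic 4-polytope with eight vertices. Its facets are the unions of two disjoint pairs $\{i,i+1\}$ in $\mathbb Z/8$. Any two vertices span an edge, and the link of $\{7,8\}$ is the 6-cycle $1,2,\dots,6$. Let $K\subset\Lambda$ be the join of the edge $\{7,8\}$ with this cycle. It is a flag complex containing all eight vertices.

Stellarly subdivide all faces of $\Lambda$ which are not in $K$, in order of decreasing dimension. Stellar subdivisions preserve polytopality, so the result $\Delta$ is the nerve of a simple 4-polytope $P$. Its faces are the sets
$$\tau\cup\{\hat\rho_1,\dots,\hat\rho_m\},\qquad \tau\in K,\quad \rho_h\in\Lambda\setminus K,\quad \tau\subset\rho_1\subsetneq\dots\subsetneq\rho_m,$$
where $\hat\rho$ is the new vertex in $\rho$. Since $K$ is flag, these conditions can be checked on pairs. So $\Delta$ is flag. The link of $\{7,8\}$ in $\Delta$ is still the 6-cycle.

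Suppose that $A$ is consistent for $\Delta$, and read the indices $1,\dots,6$ modulo $6$. The link of $\{7,8,i+1\}$ consists of the two vertices $i$ and $i+2$. Next, the edge $\rho_1=\{i,i+3\}$ of $\Lambda$ is not in $K$. Extend it to a triangle $\rho_2$ and a tetrahedron $\rho_3$ of $\Lambda$. The link of $\{\hat\rho_1,\hat\rho_2,\hat\rho_3\}$ consists of the two vertices $i$ and $i+3$.

By Lemma 2.2, all nonzero entries of $A^{\{7,8\}}$ equal one. This submatrix is consistent, which contradicts Example 4.2.

For $d>4$, take $P\times[0,1]^{d-4}$. It is flag and has $P$ as a face, and consistency passes to faces. ∎

## 5 Bounding the exponents

The exponents of a consistent system can be large. Gluing a pentagon to a polygon adds two columns, as in (7), and repeating this produces Fibonacci numbers. We now show that the exponents are nevertheless bounded in terms of $n$. The idea is that they appear as coefficients in the logarithmic differentials of (2). From these differentials we build equations whose degrees do not depend on $A$.

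**Theorem 5.1.** *Let $\Delta$ be a flag complex on $[n]$ whose maximal faces all have $d\ge1$ elements, and let $k=n-d$. Let $A$ be an exponent matrix such that $V(A)$ has an irreducible component $X$ of dimension $d$ containing all points $p_\sigma$. Then*
$$a_{ij}\le\deg X\le(k^2+k)^k\qquad\text{for all } i,j.$$

By Proposition 2.3, this applies to every consistent matrix of a flag simple polytope.

*Proof.* By Lemma 2.1, $(u_s)_{s\in\sigma}$ are local coordinates on $X$ at $p_\sigma$. In particular, no $u_i$ is constant on $X$. Given $i$ and $j$, choose a maximal face $\sigma$ containing $j$. On $X$, the function $1-u_i=M_i$ is divisible by $u_j^{a_{ij}}$. So, if $a_{ij}>0$, the hyperplane section $X\cap\{u_i=1\}$ has a component through $p_\sigma$ of multiplicity at least $a_{ij}$. This proves the first inequality. We prove the second in three steps.

*Step 1: the logarithmic Jacobian.* Where no coordinate is $0$ or $1$, consider the locally defined functions $\phi_i=\log M_i-\log(1-u_i)$ and the vector fields $\theta_j=u_j(1-u_j)\,\partial/\partial u_j$. The matrix $J=(\theta_j\phi_i)_{i,j}$ is
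$$J(u)=\operatorname{diag}(u)+A\cdot\operatorname{diag}(1-u).$$
Its entries have degree at most one. The $\phi_i$ are locally constant on $X$, so $J$ has rank at most $k$ on $X$. At $p_\sigma$, the rows of $J$ indexed by $\sigma$ are zero, and the principal submatrix indexed by $[n]\setminus\sigma$ is the identity. So $J(p_\sigma)$ has rank $k$. We deduce the following.

$(\ast)$ *If a constant vector $c\in\mathbb C^n$ lies in the image of $J(u)$ for all $u$ in a nonempty Euclidean open subset of $X$, then $c=0$.*

Indeed, the augmented matrix $(J\mid c)$ then has rank at most $k$ on all of $X$. Hence $c$ lies in the image of each $J(p_\sigma)$, so $c_s=0$ for $s\in\sigma$. Every index lies in some maximal face $\sigma$, so $c=0$.

*Step 2: equations of bounded degree.* Fix a maximal face $\sigma$. Let $T=[n]\setminus\sigma$ and $\delta=\det J_{TT}$. For $r,s\in\sigma$, define
$$\xi_s=\delta\,\theta_s-\sum_{j\in T}\big(\operatorname{adj}(J_{TT})\,J_{Ts}\big)_j\,\theta_j,\qquad g_{rs}=\xi_s\phi_r .$$
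Each $g_{rs}$ is a polynomial of degree at most $k+1$. Applying $\xi_s$ raises the degree of a polynomial by at most $k+1$. Let $\mathcal G$ be the set of polynomials obtained from the $g_{rs}$ by applying at most $k-1$ of the fields $\xi_s$. Its members have degree at most $k^2+k$.

Let $p$ be a smooth point of $X$ at which $\delta\neq0$ and no coordinate is $0$ or $1$. Choose branches with $\phi_i(p)=0$. The functions
$$z_s=\log\frac{u_s}{1-u_s}\quad(s\in\sigma),\qquad t_j=\phi_j\quad(j\in T)$$
are local coordinates on $\mathbb C^n$ at $p$. In these coordinates $X=\{t=0\}$. By construction $\xi_st_j=0$, and so $\xi_s=\delta\,\partial/\partial z_s$. Since $\delta$ is a unit near $p$, the set $\mathcal G$ locally generates the same ideal as the functions
$$\partial_z^\alpha\phi_r,\qquad r\in\sigma,\quad 1\le|\alpha|\le k. \tag{9}$$
Each $\phi_r$ vanishes on $\{t=0\}$, so all members of $\mathcal G$ vanish on $X$.

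*Step 3: these equations define $X$ generically.* Expand
$$\phi_r=\lambda_r(z)\cdot t+O(|t|^2),$$
where $\lambda_r$ is a row vector of $k$ holomorphic functions. Along $X$, the differentials of the functions (9) are $\partial^\alpha\lambda_r\cdot dt$.

Let $W_m$ be the span of the vectors $\partial^\alpha\lambda_r$ with $r\in\sigma$ and $1\le|\alpha|\le m$, over the field of meromorphic germs in $z$. Then $0=W_0\subseteq W_1\subseteq\cdots$. Once two consecutive terms agree, the Leibniz rule shows that the chain is constant from there on. Hence $W_k$ contains $\partial^\alpha\lambda_r$ for all $\alpha\ne0$.

Suppose that $\dim W_k<k$. Then all $k\times k$ minors formed from the vectors $\partial^\alpha\lambda_r$, $\alpha\neq0$, vanish identically. So the values of these vectors at $p$ annihilate a common nonzero vector $c_T\in\mathbb C^T$. By Taylor's theorem, each function $\lambda_r(z)\cdot c_T$ is a constant $c_r$. This defines a nonzero vector $c\in\mathbb C^n$. The vector field $v=\sum_{j\in T}c_j\,\partial/\partial t_j$ satisfies $v\phi_i=c_i$ for all $i\in[n]$, at all points of $X$ near $p$. Thus $c$ lies in the image of $J$ at these points, contradicting $(\ast)$.

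Therefore $\dim W_k=k$. At a general point of $X$ near $p$, some $k$ members of $\mathcal G$ have linearly independent differentials. Then $X$ is an irreducible component of their common zero set. Bézout's inequality gives $\deg X\le(k^2+k)^k$. ∎

*Proof of Theorem 1.5.* A binary geometry is irreducible of dimension $d=\dim\Delta+1$. By Lemma 2.1, all maximal faces of $\Delta$ then have $d$ elements. So Theorem 5.1 applies and gives the bound. For a given $\Delta$, this leaves finitely many matrices. For each of them, the dimension and the irreducibility over $\mathbb C$ of the strata can be computed by primary decomposition. This is the first algorithm.

Now let $X_\Sigma$ be a smooth projective toric variety, with Cox quotient map $\pi:\mathbb C^n\setminus Z(\Sigma)\to X_\Sigma$. By [8, Definition 1.2], an affine variety $U\subset\mathbb C^n\setminus Z(\Sigma)$ is a positive chart if three conditions hold:

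1. $\pi|_U$ is an open embedding;
2. its inverse is a rational parametrization with nonnegative coefficients whose Newton polytope has normal fan $\Sigma$;
3. $\pi(U_{\ge0})=(X_\Sigma)_{\ge0}$.

For such a chart, $U_\sigma\neq\emptyset$ if and only if $\sigma$ spans a cone of $\Sigma$. So a positive chart which is a binary geometry appears in the finite list attached to the simplicial complex of $\Sigma$. This list is empty if the complex is not flag.

It remains to test the three conditions for each member of the list. By Zariski's main theorem, the first says that $\pi|_U$ is injective and birational, which is decided by elimination. Elimination also computes the inverse, from which the second condition is read off. The third is a first-order statement over $\mathbb R$, and is decidable by Tarski's theorem. ∎
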